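\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Adiabatic Vortex Dynamics in a Closed Superfluid:\\
Dependence of the Transverse Force on a Distant Scatterer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adiabatic argument for the transverse force on a vortex gives the
coefficient $\rho_s\kappa$, the equilibrium circulation of momentum. We
evaluate the thermally averaged Berry curvature itself for a pinned vortex on
a sphere, where no boundary term has to be discarded. In Bogoliubov theory,
with the full spectrum and no expansion in the circulation, it tends to
$\rho_s\kappa$ at large radius. This value is not universal. A fixed scatterer
of finite size at the antipode adds a term that does not decay with the
radius, and we obtain this term in closed form from phase shifts. At low
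temperature it carries the coefficient from $\rho_s\kappa$ to $\rho\kappa$
through an explicit crossover function. Averaging over the phases of the
scatterer gives the Iordanskii force of scattering theory. The adiabatic mass
is exactly a moment of inertia divided by the squared radius, so at finite
temperature it grows as the area.
\end{abstract}
\maketitle

\section*{Introduction}

A quantized vortex driven through a superfluid at rest is pushed sideways by a
force $\bm F=B\,\hat{\bm z}\times\bm v$. At zero temperature $B=\rho\kappa$,
where $\rho$ is the density and $\kappa$ the circulation. This is both the
classical Magnus force and a Berry phase~\cite{hw}. The value of $B$ at finite
temperature has been disputed for decades. Scattering theory adds to the
superfluid term $\rho_s\kappa$ a force exerted by the excitations, the
Iordanskii force, which for phonons restores the coefficient
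$\rho\kappa$~\cite{iord,cleary,sonin97,stone}. Thouless, Ao and Niu
(TAN)~\cite{tan} instead expressed the Berry curvature through the circulation
of momentum far from the core. Wexler and Thouless~\cite{wt96} computed that
circulation in equilibrium, for phonons and to first order in $\kappa$. They
found that the phonons circulate against the superflow, so that
$B=\rho_s\kappa$. The same adiabatic action gave them a mass logarithmic in
the size of the system.

Zhang, Dudarev and Niu~\cite{zdn} recovered the equilibrium circulation from
the semiclassical motion of Bogoliubov wave packets. Auerbach, Arovas and
Ghosh~\cite{aag} showed that the Berry phase of a vortex pair moved rigidly on
a sphere is an angular momentum, and evaluated it by assuming that the
excitations carry none. Sonin~\cite{sonin01} argued that a moving vortex
induces a normal circulation which the Berry phase argument cannot supply. In
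two-fluid hydrodynamics such corrections vanish as the inverse square of a
logarithm~\cite{tgvfr}. For noninteracting phonons, Ref.~\cite{wt98} called for
a treatment with careful boundary conditions, and reported preliminary results
favoring $\rho_s\kappa$. We know of no evaluation of the Berry curvature
itself for a vortex and its thermal phonons in a closed container.

Here we carry out such an evaluation. Section~\ref{sec:action} derives an
exact many-body identity that isolates the terms omitted when a displacement
of the vortex is replaced by a displacement of the whole fluid.
Section~\ref{sec:circ} shows that $B\to\rho_s\kappa$ on an otherwise empty
sphere, which extends the result of Ref.~\cite{wt96} to the whole Bogoliubov
spectrum and to all orders in $\kappa$. Section~\ref{sec:scat} contains the
main result, Eq.~(\ref{main}): one fixed scatterer changes $B$ by a finite
amount, however far away it is. Section~\ref{sec:iord} shows that the two
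disputed values are limits of this formula, and Sec.~\ref{sec:mass} treats the
mass.

\section{Adiabatic Action on a Sphere}
\label{sec:action}

We set $\hbar$, $k_B$ and the particle mass equal to one, so $\kappa=2\pi$.
Consider $N$ bosons on a sphere of radius $R$, with a monopole of one flux
quantum at its center. The fluid then contains one vortex, and the background
field vanishes as $R^{-2}$. A short-range repulsive potential $W$ pins the
vortex at the north pole. We also allow a scatterer $H_s$, held fixed at the
south pole. Both are axially symmetric, and the rest of the Hamiltonian
commutes with the angular momentum $\bm J$.

Let $|a\rangle$ be the eigenstates, with energies $E_a$ and thermal weights
$p_a$, and let $(X,Y)$ be the displacement of the pin. The coefficients of the
adiabatic action are~\cite{berry,wt96}
\be
B=2\sum_a p_a\,{\rm Im}\langle\partial_Xa|\partial_Ya\rangle,\qquad
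M=2\sum_a p_a\sum_{b\ne a}
\frac{|\langle b|\partial_Xa\rangle|^2}{E_b-E_a}.
\label{def}
\ee
They are defined when no two levels whose $J_z$ differ by one coincide.

Let $\partial_e$ and $\partial'_e$ be derivatives with respect to rotations of
the pin and of the scatterer about the axis $e=x,y$. Then
$\partial_X=\partial_y/R$ and $\partial_Y=-\partial_x/R$. Rotating both objects
rotates the state, so
\be
|\partial_ea\rangle=-iJ_e|a\rangle-|\partial'_ea\rangle .
\label{cov}
\ee
Using $[J_x,J_y]=iJ_z$, we find for each state
\[
2\,{\rm Im}\langle\partial_xa|\partial_ya\rangle
=\langle J_z\rangle-\partial'_y\langle J_x\rangle
+\partial'_x\langle J_y\rangle
+2\,{\rm Im}\langle\partial'_xa|\partial'_ya\rangle .
\]
The two middle terms are equal by axial symmetry. The energies do not change
to first order, so $\partial'$ commutes with the thermal average. Therefore
\be
B=\frac{\langle J_z\rangle}{R^2}-2Z+B',\qquad
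Z=\frac{\partial'_y\langle J_x\rangle}{R^2},
\label{ident}
\ee
where $B'$ is the Berry curvature for moving the scatterer. The operator
$\Gamma=(\partial'_x+i\partial'_y)H_s/R$ raises $J_z$ by one, and first-order
perturbation theory gives
\be
B'=\frac12\sum_{a,b}(p_b-p_a)
\frac{|\langle b|\Gamma|a\rangle|^2}{(E_b-E_a)^2}.
\label{kubo}
\ee

Equation~(\ref{ident}) holds for any interaction and temperature. Its first
term is the counterpart of the TAN circulation, and of the result of
Ref.~\cite{aag}. The other two are lost if the last term of Eq.~(\ref{cov}) is
dropped. The useful feature of $B'$ is that its vertex is localized, whereas
the flow displaced by a moving vortex is not.

\section{Circulation of the Excitations}
\label{sec:circ}

We now take a contact repulsion $g$ and use Bogoliubov theory. The excitations
do not interact and $\rho_n\ll\rho$, but $T/g\rho$ is arbitrary. The limit
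$R\to\infty$ is taken within this theory, and $C$ denotes constants
independent of $R$. We begin without the scatterer.

Put $r=R\theta$ and $s=R\sin\theta$. The Gross--Pitaevskii solution is
$\sqrt\rho\,f(r)e^{i\varphi}$, with flow speed $u=\cos^2(\theta/2)/s$. Its
profile tends to that of the pinned vortex in the plane, with
$1-f^2=O(r^{-2})$, and $\rho=N/4\pi R^2+O(R^{-2}\ln R)$. A mode of angular
momentum $m$ relative to the condensate has an amplitude part $A$ and a phase
part $\Phi$, normalized by $\langle A,\Phi\rangle=1$. Its density fluctuation
is $\sqrt\rho fAe^{im\varphi}$, and
\be
K\binom A\Phi=\omega\,\sigma\binom A\Phi,\qquad
K=\begin{pmatrix}h+2G&D\\D&h\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\label{bdg}
\ee
Here $G=g\rho f^2$, $D=mu/s$, and $h=-\frac12\nabla^2+\frac12u^2+W+G-\mu$.
Far from the core the spectrum is $\epsilon_k=k(c^2+k^2/4)^{1/2}$, with
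$c^2=g\rho$.

At $m=0$ the function $f$ is a nodeless zero mode of $h$, and the potential in
$h$ is bounded below by $-C/s^2$. It follows that
\be
h\ge \frac{m^2}{2s^2},\qquad\text{and}\qquad
-\nabla^2\le Ch\quad(m\ne0).
\label{hardy}
\ee
Let $K_0$ denote $K$ with $D$ omitted. Our hypothesis on the pin is that it
holds the vortex stably, uniformly in $R$ and $m$:
\be
h+2G\ge\eta c^2,\qquad K\ge\eta K_0,\qquad \eta>0 .
\label{stab}
\ee
The first condition says that amplitude fluctuations have a finite stiffness.
Since $|\langle A,D\Phi\rangle|\le u_{\max}\|A\|\,\|m\Phi/s\|$, the second
follows from the first when the flow is everywhere well below $c$, as it is
around a wire several healing lengths in radius.

The number of frequencies below $\omega$ is the number of negative directions
of $K-\omega\sigma$. For $m\neq0$ we have
$K\ge C^{-1}{\rm diag}(c^2,-\nabla^2)$, so these modes obey
\be
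\#\{\omega_j<\omega\}\le CR^2\omega^2,\qquad \omega_j\ge 1/CR .
\label{count}
\ee

Each condensate particle has $J_z=\frac12$. Thus
$\langle J_z\rangle=N/2+L$, where $L=\sum_jm_jn(\omega_j)$ and $n$ is the Bose
function. To find $L$ without expanding in $\kappa$, replace $D$ by $\tau D$,
with $0\le\tau\le1$. The bounds (\ref{stab}) and (\ref{count}) persist, because
$K$ is linear in $\tau$. At $\tau=0$ the channels $\pm m$ cancel and $L=0$. The
Hellmann--Feynman formula $d\omega/d\tau=\langle A,D\Phi\rangle$ gives
\be
\frac{dL}{d\tau}=\sum_j n'(\omega_j)
\Big\langle A_j,\ \frac{m_j^2}{s^2}\cos^2\frac\theta2\ \Phi_j\Big\rangle .
\label{hf}
\ee
The singular velocity field has dropped out, and $m/s$ is simply the azimuthal
wave number.

By Eqs.~(\ref{hardy}) and (\ref{stab}), the matrix element in Eq.~(\ref{hf}) is
at most $\langle A,hA\rangle+\langle\Phi,h\Phi\rangle\le2\omega_j/\eta$ in
modulus. Since $|n'|\le T/\omega^2$, Eq.~(\ref{count}) shows that modes below
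$\varepsilon$ or above $1/\varepsilon$ contribute $O(\varepsilon R^2)$. For the
remaining modes only the leading phase-space integral is needed
(Appendix~\ref{app:est}). It does not depend on $\tau$:
\be
\frac{dL}{d\tau}=-\rho_n\int\cos^2\frac\theta2\,d^2r+o(R^2),\qquad
\rho_n=-\int\frac{d^2k}{(2\pi)^2}\,\frac{k^2}{2}\,n'(\epsilon_k).
\ee
This $\rho_n$ is Landau's normal density~\cite{landau}, and the surface
integral equals $2\pi R^2$. Hence
\be
\frac{\langle J_z\rangle}{R^2}\longrightarrow
2\pi(\rho-\rho_n)=\rho_s\kappa .
\label{rhos}
\ee
Without a scatterer this is the whole of $B$, for every stable pin.

\section{Force Due to a Distant Scatterer}
\label{sec:scat}

Let $r'=\pi R-r$ be the distance from the south pole. We place there an
inclusion that resists compression in its even multipoles,
\be
H_s=\frac\lambda2\sum_{m\ {\rm even},\ |m|\le m_0}Q_m^\dagger Q_m,\qquad
Q_m=\int w_m(r')e^{-im\varphi}\,\hat\rho\,d^2r-\bar Q\,\delta_{m0},
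\label{scat}
\ee
where $\hat\rho$ is the density operator and $\lambda>0$. The profiles
$w_me^{-im\varphi}$ are smooth, have a fixed finite range, and satisfy
$w_{-m}=w_m=w_m^*$. The constant $\bar Q$ makes $Q_0$ vanish in the condensate,
which is therefore undisturbed. For $m_0=0$ the inclusion is just a small
stiff region of the fluid.

The scatterer adds a positive term of rank one to $K$ in finitely many even
channels. The old and new levels interlace, so each such channel changes $L$
by at most $m_0\,n(1/CR)=O(R)$. Equation~(\ref{rhos}) is thus unaffected. The
term $Z$ is a static response, and Appendix~\ref{app:Z} shows that $Z\to0$. It
remains to find $B'$.

The vertex is $\Gamma=\lambda\sum_mQ_m^\dagger P_{m-1}$, where
$P_{m-1}=(\partial'_x+i\partial'_y)Q_m/R$. This is a density moment in the odd
channel $m-1$, which the scatterer does not perturb. A moment in channel $m$
has the expansion $\sum_j(o_jb_{mj}+\tilde o_jb^\dagger_{-m,j})$, and we assign
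to it the spectral measure
\be
d\Lambda(x)=\sum_j\big[\,|o_j|^2\delta(x-\omega_{mj})
-|\tilde o_j|^2\delta(x+\omega_{-m,j})\big]dx .
\ee
Wick's theorem, with $n(-x)=-1-n(x)$, turns Eq.~(\ref{kubo}) into
\be
B'=\frac{\lambda^2}{2}\sum_m\iint d\Lambda^P_{m-1}(x)\,d\Lambda^Q_m(y)\,
\frac{n(y)-n(x)}{(x-y)^2}.
\label{wick}
\ee
Let $\chi_m(z)$ be the value of $\int d\Lambda^Q_m(y)/(z-y)$ at $\lambda=0$.
Dyson's equation gives
\be
\lambda^2\int\frac{d\Lambda^Q_m(y)}{z-y}=t_m(z)-\lambda,\qquad
t_m(z)=\frac1{\lambda^{-1}-\chi_m(z)} .
\ee
The expansion $n(x)+\frac12=T\sum_\nu(x-i\nu)^{-1}$ over Matsubara frequencies
yields the identity
\[
\frac{n(y)-n(x)}{(x-y)^2}=-\frac{n'(x)}{x-y}
+T\sum_\nu\frac1{(x-i\nu)^2(y-i\nu)} .
\]
We can now integrate over $y$. The terms from $-\lambda$ cancel, leaving
\be
B'=-\frac12\sum_m\int d\Lambda^P_{m-1}(x)
\left[n'(x)\,t_m(x)+T\sum_\nu\frac{t_m(i\nu)}{(x-i\nu)^2}\right].
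\label{finite}
\ee
This holds at any radius. Its first term samples $t_m$ at the real frequencies
of the neighboring channel, and this is how the vortex makes itself felt.

That term has a simple pole in $1/\lambda$ whenever levels of neighboring
channels cross, so $B$ cannot be expected to converge pointwise. We average it
over $1/\lambda$ with a smooth weight of arbitrarily narrow support, taking
principal values. In other words, we find the limit as a distribution in
$\lambda$. The measure $\Lambda^P$ is independent of $\lambda$. The average
therefore replaces $t_m(x)$ by the Hilbert transform of the weight, evaluated
at $\chi_m(x)$. This is a bounded function of $\chi_m$, continuous even at
$\chi_m=\infty$.

Also $|t_m(i\nu)|\le\lambda$, because ${\rm Re}\,\chi_m(i\nu)\le0$.
Appendix~\ref{app:est} shows that
\be
\int\big(|x|+|x|^{-3}\big)\,|d\Lambda^P_{m-1}(x)|\le C .
\label{tight}
\ee
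Very low and very high frequencies thus contribute to the averaged
Eq.~(\ref{finite}) an amount that is small uniformly in $R$, and the sum over
$\nu$ converges uniformly. It suffices to find the limit in each channel on a
compact interval of positive frequencies. Isolated frequencies may be omitted.

On such an interval Eq.~(\ref{bdg}) has one propagating wave, with
$\epsilon_k=\omega$, and one evanescent wave. Its coefficients differ from
those of a uniform fluid on the sphere by $O(r^{-2})$, which is integrable. The
solution regular at the vortex therefore leaves the core as the planar
scattering solution,
\[
r^{-1/2}\cos\big(kr-|m|\pi/2-\pi/4+\delta_m\big),
\]
which defines the phase shift $\delta_m(\omega)$ of the pinned vortex. It
continues as a Legendre function, gaining no further phase shift in the limit.
Substituting $r=\pi R-r'$, we see that it reaches the antipode as a multiple of
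\be
Y_{|m|}(kr')+\cot\Theta_m\,J_{|m|}(kr'),\qquad
\Theta_m=\pi kR+\delta_m-\pi/2+o(1).
\label{theta}
\ee

Near the antipode the fluid becomes flat and uniform. In such a fluid
$\chi_m(\omega+i0)=\chi^R_m-i\pi\gamma_m$, where $\chi_m^R$ is real and
\be
\gamma_m(\omega)=\rho\int\frac{d^2k}{(2\pi)^2}\,\frac{k^2}{2\epsilon_k}\,
|\hat w_m(\bm k)|^2\,\delta(\omega-\epsilon_k).
\ee
Here $\hat w_m$ is the Fourier transform of $w_me^{-im\varphi}$. The phase
shift of the scatterer is given by
\be
\cot\delta'_m=-\frac{\lambda^{-1}-\chi^R_m}{\pi\gamma_m},
\label{dprime}
\ee
with $\delta'_m=0$ in the channels that it does not touch.

Equation~(\ref{theta}) has two consequences. First, the unperturbed levels lie
at $\Theta_m=0$ modulo $\pi$, and each carries the flat spectral weight of one
level spacing. The derivative in $P_{m-1}$ supplies a factor $k$, so
\be
d\Lambda^P_{m-1}(x)\longrightarrow{\rm sgn}(x)\,k^2\gamma_m(|x|)\,dx .
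\label{flat}
\ee
Second, an outgoing wave is proportional to $Y-iJ$, so the Green function on
the sphere follows from the retarded one on replacing $-i$ by $\cot\Theta_m$.
This gives $\chi_m=\chi^R_m+\pi\gamma_m\cot\Theta_m$, or
\be
t_m(\omega)=-\frac1{\pi\gamma_m\,(\cot\delta'_m+\cot\Theta_m)} .
\label{tm}
\ee

The measure (\ref{flat}) is odd, and at $\nu\ne0$ the function $t_m(i\nu)$
tends to its flat value, which is even in $\nu$. The Matsubara sum in
Eq.~(\ref{finite}) therefore vanishes in the limit. For the other term, define
\be
\Delta_m=\delta_m-\delta_{m+1},\qquad
\Delta'_m=\delta'_m-\delta'_{m+1}.
\ee
A positive $x$ is a level of channel $m-1$, and there $\Theta_m=-\Delta_{m-1}$
modulo $\pi$. The large phase $\pi kR$ has canceled. For negative $x$ we use
$t_m(-\omega)=t_{-m}(\omega)$ and relabel $-m$ as $m$. Then $\omega$ is a level
of channel $m+1$, and $\Theta_m=\Delta_m$. The factors $\gamma_m$ cancel between
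Eqs.~(\ref{flat}) and (\ref{tm}), so that
\[
B'\to\frac1{2\pi}\int_0^\infty\!d\omega\,(-n')\,k^2\sum_{m\ \rm even}
\left[\frac1{\cot\Delta_{m-1}-\cot\delta'_m}
+\frac1{\cot\Delta_m+\cot\delta'_m}\right].
\]
For even $m$ we have $\Delta'_m=\delta'_m$ and $\Delta'_{m-1}=-\delta'_m$.
Combining this with Eqs.~(\ref{ident}) and (\ref{rhos}), we obtain
\be
\boxed{\;\lim_{R\to\infty}B=\rho_s\kappa
+\frac1{2\pi}\,{\cal P}\!\!\int_0^\infty\! d\omega
\Big(\!-\frac{\partial n}{\partial\omega}\Big)k^2
\sum_m\frac{\sin\Delta_m\,\sin\Delta'_m}{\sin(\Delta_m+\Delta'_m)}\;}
\label{main}
\ee
Both sides are understood as averaged over $1/\lambda$. If the zeros of the
denominators are simple, narrowing the weight leaves an ordinary principal
value in $\omega$. The sum has finitely many terms, and the core and pin enter
exactly through $\Delta_m$.

\section{Relation to the Iordanskii Force}
\label{sec:iord}

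Each term of Eq.~(\ref{main}) can be split as
\be
\frac{\sin\Delta\,\sin\Delta'}{\sin(\Delta+\Delta')}
=\tfrac12\sin2\Delta-\sin^2\!\Delta\,\cot(\Delta+\Delta').
\label{split}
\ee
The first part does not involve the scatterer. Summed over $m$, it gives
$k\sigma_\perp/2$, where $\sigma_\perp=k^{-1}\sum_m\sin2\Delta_m$ is Cleary's
transverse cross section~\cite{cleary,sonin97}. Its contribution to $B$ is
\[
\int\frac{d^2k}{(2\pi)^2}\,(-n')\,\frac{k^2}{2}\,
\frac{d\epsilon_k}{dk}\,\sigma_\perp ,
\]
which is the Iordanskii coefficient of an open system. The second part is an
echo, due to excitations that are scattered by the vortex and return to it. On
the empty sphere, $\Delta'=0$, the echo cancels the Iordanskii force channel by
channel. If instead $\Delta'$ is averaged uniformly over $(0,\pi)$, the echo
has zero principal value, and the scattering result remains in every channel
that the scatterer reaches. The rearrangement of divergent series criticized
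in Ref.~\cite{wt98} is not needed.

At low temperature the formula becomes explicit. Take a pin a few healing
lengths across, and $m_0=0$. The leading long-wavelength phase shifts of a
fixed vortex are $\delta_0=0$ and
$\delta_{\pm1}=\mp\kappa k/4c$~\cite{fetter,wt98}, so
$\Delta_0=\Delta_{-1}=\pi k/2c$. For wavelengths larger than the scatterer,
Eq.~(\ref{dprime}) gives
\be
\tan\delta'_0=-(k\ell)^2,\qquad
\ell^2=\frac{\rho\,|\hat w_0(0)|^2}{4c^2\,[\lambda^{-1}-\chi_0^R(0)]}.
\ee
The two terms in Eq.~(\ref{main}) add up to
$(\pi k/c)\,\omega^2/(\omega^2-\omega_*^2)$, where $\omega_*=\pi/2\ell^2$. With
the phonon value $\rho_n=3\zeta(3)T^3/2\pi c^4$, we find
\be
B=\kappa\Big[\rho_s+\rho_n\Psi\Big(\frac{\omega_*}{T}\Big)\Big],\qquad
\Psi(y)=\frac1{6\zeta(3)}\,{\cal P}\!\!\int_0^\infty
\frac{x^5e^x\,dx}{(e^x-1)^2(x^2-y^2)} .
\label{cross}
\ee
The limiting forms are
\be
\Psi\simeq1+\frac{y^2\ln(1/y)}{6\zeta(3)}\quad(y\to0),\qquad
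\Psi\simeq-\frac{20\,\zeta(5)}{\zeta(3)\,y^2}\quad(y\to\infty).
\ee
A weak scatterer leaves $B=\rho_s\kappa$, while a strong one gives
$B=\rho\kappa$. Between these limits $B$ takes values both below $\rho_s\kappa$
and above $\rho\kappa$.

Both regimes can be reached. For a flat profile of radius $d\gg1/c$ we have
$-\chi_0^R(0)\simeq(\rho/c^2)\int w_0^2\,d^2r$. Large $\lambda$ then gives
$\ell^2=\pi d^2/4$ and $\omega_*=2/d^2$. The full Iordanskii force appears in
the window $2/d^2\ll T\ll c/d$, although the scatterer covers a vanishing
fraction of the sphere.

A circular wall sends each radial ray back along itself, which corresponds to
$\Delta'_m=\pi/2$ in every channel. Equation~(\ref{main}) would then contain
$\sum_m\tan\Delta_m$, and would give $\rho\kappa$ at low temperature for the
cylinder of Ref.~\cite{wt96}. Our estimates cover only finitely many perturbed
channels, so we have not established this extension.

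\section{Vortex Mass}
\label{sec:mass}

Remove the scatterer again. Equation~(\ref{cov}) gives
$|\partial_Xa\rangle=-iJ_y|a\rangle/R$, and the mass in Eq.~(\ref{def}) becomes
\be
M=\frac1{R^2}\sum_{a\ne b}\frac{p_a-p_b}{E_b-E_a}\,
|\langle b|J_y|a\rangle|^2=\frac{I}{R^2}.
\ee
Here $I=\partial\langle J_y\rangle/\partial\Omega$ is the equilibrium moment of
inertia in the ensemble $H-\Omega J_y$. This identity is exact for any
interaction.

The condensate contributes $O(\ln R)$ to $M$ (Appendix~\ref{app:Z}), which is
the familiar logarithmic mass~\cite{duan,wt96,ta}. At finite temperature the
normal fluid also follows a slow rotation. Landau's expression for its moment
of inertia~\cite{landau} is $\rho_n\int(x^2+z^2)\,d^2r$, so to leading order
\be
M=\frac{8\pi}{3}\,\rho_nR^2 .
\ee
This is two thirds of the mass of the entire normal fluid. It also explains
Eq.~(\ref{rhos}). In the strict adiabatic limit the vortex carries the thermal
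cloud around the empty sphere, and there is no relative motion to produce an
Iordanskii force. The scatterer anchors the few channels that strike the
vortex.

\section{Conclusions}

We have evaluated the adiabatic transverse force on a pinned vortex in a closed
Bose superfluid. The identities of Secs.~\ref{sec:action} and \ref{sec:mass}
are exact. Equations~(\ref{rhos}) and (\ref{main}) hold in Bogoliubov theory,
for any pin satisfying Eq.~(\ref{stab}), without a low-temperature expansion or
an expansion in $\kappa$.

The countercirculation found in Ref.~\cite{wt96} survives to all orders, but it
does not in general determine the force. Two systems with the same vortex, the
same bulk fluid and the same limiting equilibrium angular momentum per unit
area can have Berry curvatures that differ by $\rho_n\kappa$. At finite
temperature the Berry curvature therefore has no thermodynamic limit
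independent of the container. There is no conflict with causality, since
adiabatic motion is slow compared with the level splittings, and sound crosses
the system many times while it takes place.

These conclusions concern excitations that survive many such crossings.
Frequent collisions should destroy the echo and lead to the hydrodynamic regime
of Ref.~\cite{tgvfr}. That crossover, and a controlled treatment of a hard
wall, remain open.

\appendix

\section{Estimates for the Mode Sums}
\label{app:est}

The phase-space integral in Sec.~\ref{sec:circ} is the leading term of the
local Weyl law. For nonreal $z$, Eq.~(\ref{stab}) bounds $(K-z\sigma)^{-1}$
uniformly in $R$. By the Combes--Thomas argument~\cite{ct}, its kernel decays
exponentially over a length independent of $R$. A smooth function of the
frequency with compact support in $(0,\infty)$ is an integral of such
resolvents~\cite{ds}, and its kernel decays faster than any power. For
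$r>\sqrt R$ the coefficients of $K$ tend uniformly to those of a flat uniform
fluid. There the contribution per unit area to Eq.~(\ref{hf}) tends to its
plane-wave value. The cap $r<\sqrt R$ contributes $O(R)$, because the
observable is bounded by $-\nabla^2$.

To prove Eq.~(\ref{tight}), let $q$ be the profile of $P$. The $f$-sum rule
gives
\[
\int|x|\,|d\Lambda^P|=\rho\int f^2|\nabla q|^2\,d^2r\le C .
\]
For the other moment, label the solutions of Eq.~(\ref{bdg}) in the odd channel
by their frequencies $x_j$, of either sign, and put
$v=(h+2G)^{-1}\sqrt\rho fq$. Since $h+2G$ has a gap, $v$ decays exponentially
away from the antipode. The first row of Eq.~(\ref{bdg}) gives
\[
o_j=\langle v,(h+2G)A_j\rangle
=x_j\langle v,\Phi_j\rangle-\langle Dv,\Phi_j\rangle .
\]
For any function $y$, completeness and Eqs.~(\ref{hardy}) and (\ref{stab})
imply
\[
\sum_j\frac{|\langle y,\Phi_j\rangle|^2}{|x_j|}
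=2\big\langle(0,y),K^{-1}(0,y)\big\rangle\le C\|sy\|^2 .
\]
We apply this to $y=v$ and $y=Dv$, and use $|x_j|\ge1/CR$:
\[
\sum_j\frac{|o_j|^2}{|x_j|^3}\le C\|sv\|^2+CR^2\|uv\|^2 .
\]
The right side is bounded, since $s\le r'$ and $u=O(r'/R^2)$ near the antipode.

\section{The Static Term}
\label{app:Z}

Let ${\cal F}$ be the free energy of $H-(V/R)J_x$, with the scatterer displaced
by a distance $\alpha$. Then
\[
Z=-\frac{\partial^2{\cal F}}{\partial\alpha\,\partial V},\qquad
\frac{\partial{\cal F}}{\partial\alpha}
=\lambda\sum_m\langle Q_m^\dagger\,\partial_\alpha Q_m\rangle .
\]
We need the part linear in $V$ of this local, equal-time density correlation.

The response $(A_V,\Phi_V)$ of the condensate lies in the channels $m=\pm1$. It
solves an equation with the operator $K$ and a source whose components have
sizes $Vuf$ and $Vf'$. By Eqs.~(\ref{hardy}) and (\ref{stab}), its energy is at
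most
\[
CV^2\big(\|uf\|^2+\|sf'\|^2\big)=O(V^2\ln R).
\]
This is also the bound on the condensate mass used in Sec.~\ref{sec:mass}. The
amplitude obeys $(h+2G)A_V=O(Vu)-D\Phi_V$. The operator on the left has a gap,
and near the antipode both $u$ and $D$ are $O(R^{-2})$. The condensate density
there changes by only $O(VR^{-2}\sqrt{\ln R})$. The product of mean values in
the correlation therefore drops out. Moreover, up to vanishing terms, the local
change $\delta K$ of the fluctuation operator is a Doppler term, which is odd
under time reversal.

The connected correlation is a Matsubara sum of matrix elements of
${\cal G}\,\delta K\,{\cal G}$ between density sources at the antipode. Here
${\cal G}=(K-i\nu\sigma)^{-1}$, and $K$ includes the scatterer. The terms are
$O(\nu^{-2})$. For $\nu\ne0$, ${\cal G}$ decays exponentially, so only the
neighborhood of the antipode contributes. The unperturbed fluid there is
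invariant under time reversal up to $O(R^{-2})$. The density is even and
$\delta K$ is odd, so the terms $\pm\nu$ cancel in the limit.

For $\nu=0$, applying $K^{-1}$ to a density source gives a localized vector
$(v,0)$ plus the remainder $-K^{-1}(0,Dv)$. The energy norm of the remainder is
at most $C\|uv\|=O(R^{-2})$. In the channel $m=0$, the constraint of fixed
particle number adds to $v$ only a uniform part of order $R^{-2}$. A Doppler
term has no matrix element between two vectors of the form $(v,0)$, so this
contribution also vanishes. Hence $Z\to0$, uniformly for $\lambda$ in a compact
interval.

\end{document}
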